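# Exact large deviations for a spatial average of the multiplicative stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the average, over an interval of length $R$, of the solution to the one-dimensional stochastic heat equation with linear multiplicative white noise and constant initial data. At every fixed time we prove the large deviation principle with speed $R$ and determine the rate function exactly. It is the Legendre transform of a function computed from the unique solution of an explicit system of Bethe equations. We also show that upward deviations have speed $(\log R)^{3/2}$, and we find the constant. The proof treats the space variable as time and approximates the equation by a solvable Markov chain with killing.

## 1. Introduction

Let $u$ be the solution of
$$\partial_tu=\tfrac12\partial_x^2u+u\dot W,\qquad u(0,x)=1,\quad x\in\mathbb R,\tag{1.1}$$
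where $\dot W$ is space-time white noise. This is the parabolic Anderson model, and $\log u$ solves the KPZ equation with flat initial data. We fix $t>0$ and determine the large deviations, as $R\to\infty$, of the spatial average
$$\frac{X_R}{R},\qquad X_R:=\int_0^Ru(t,x)\,dx .$$

The typical behavior of such averages is well understood. For equations with a Lipschitz noise coefficient $\sigma(u)$, there are a law of large numbers [CKNP], a central limit theorem [HNV] and a law of the iterated logarithm [LZ]. Ebina [Eb] proved a large deviation principle (LDP) with speed $R$ for heat and wave equations with bounded $\sigma$.

That result leaves two questions. First, it does not cover the basic example (1.1), whose solution has no exponential moments. Second, its rate function is defined through a subadditive limit which, to our knowledge, has not been evaluated in any non-Gaussian case.

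The classical finite-time formulas for the KPZ equation [ACQ, LDC] concern one spatial point, whereas $X_R$ involves the whole profile. For flat data, even the asymptotics of the two-point covariance are recent [CJ]. The closest exact result concerns infinite time: Ferrari and Liu [FL] found the exponential decay rate of the probability that the Airy$_1$ process stays below $c$, for $c\ge3/2$. At short times, the spatially averaged KPZ height on a ring has been studied by non-rigorous methods [SSM]. We answer both questions for (1.1), at every time and for deviations of every size.

### 1.1. Settings and main results

For $\lambda>0$ and $y,z>0$, put
$$\Phi_\lambda(y)=\frac t6y^3+\Big(\frac t{24}-\log4\lambda\Big)y+\arg\Gamma(1+2\mathrm iy),\qquad K(y,z)=\frac1\pi\Big[\frac1{1+(y-z)^2}-\frac1{1+(y+z)^2}\Big].$$
The argument is continuous and vanishes at $y=0$. We write $Kf(y)=\int_0^\infty K(y,z)f(z)\,dz$. To a sequence $0<y_1<y_2<\cdots$ tending to infinity we attach its *staircase*
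$$m(y)=\frac\pi2+\pi\,\#\{j:y_j\le y\}.\tag{1.2}$$
The sequence is *admissible* if $m-\Phi_\lambda$ is bounded on $(0,\infty)$. Its *counting function* is then
$$\Psi=\Phi_\lambda+K(m-\Phi_\lambda),\tag{1.3}$$
and the *Bethe equations* are
$$\Psi(y_j)=\pi j,\qquad j=1,2,\dots\tag{1.4}$$

Our main result evaluates the limiting logarithmic Laplace transform of $X_R$.

**Theorem 1.1.** *Let $t,\lambda>0$. The equations (1.4) have exactly one admissible solution. In terms of this solution,*
$$\Lambda(\lambda):=\lim_{R\to\infty}\frac1R\log\mathbb E\,e^{-\lambda X_R}=\frac1\pi\int_0^\infty y\,\big(\Psi(y)-m(y)\big)\,dy,\tag{1.5}$$
*where the integral converges as an improper integral. Moreover, for every $R>0$,*
$$R\Lambda(\lambda)-5\lambda\sqrt t\le\log\mathbb E\,e^{-\lambda X_R}\le R\Lambda(\lambda).\tag{1.6}$$

The second result gives the large deviations on both sides of the mean.

**Theorem 1.2.** *The laws of $X_R/R$ satisfy the LDP with speed $R$ and rate function*
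$$I(a)=\sup_{\lambda>0}\{-\lambda a-\Lambda(\lambda)\}.$$
*We have $I=\infty$ on $(-\infty,0]$, $0<I(a)\le(\log a)^2/(2t)$ on $(0,1)$, and $I=0$ on $[1,\infty)$. Furthermore,*
$$\lim_{R\to\infty}\frac1R\log\mathbb P(X_R\le aR)=-I(a),\qquad 0<a<1,\tag{1.7}$$
$$\lim_{R\to\infty}\frac{\log\mathbb P(X_R\ge aR)}{(\log R)^{3/2}}=-\frac43\sqrt{\frac2t},\qquad a>1.\tag{1.8}$$

**Remark 1.3.**

1. The solution with $\sigma(u)=\beta u$ and initial value $c>0$ has the law of $c\,u(\beta^4t,\beta^2x)$, so it is covered as well. We do not treat sample paths in $t$.
2. The level sets of $I$ are unbounded, unlike those in [Eb].
3. Put $\lambda=e^{t/24-ct^{1/3}}$ with $c>0$, and formally let $t\to\infty$. The $K$ term and the Gamma function drop out, and $-2t^{2/3}\Lambda$ becomes $-2\sum_{n\geq1}n^{-5/3}\mathrm{Ai}'(2n^{2/3}c)$, the exponent of [FL]. We neither prove nor use this limit.

The proof exchanges the roles of space and time, in the spirit of the quantum transfer matrix method (see e.g. [Po]). This turns $\Lambda$ into a limit of principal eigenvalues. The finite model is the $q$-PushASEP of Corwin and Petrov [CP], placed between two walls. We use their two-body relations and a hyperoctahedral Bethe ansatz like that of the open $q$-boson system [vDEZ]. The use of a counting function and its sawtooth remainder follows [DdV].

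The usual convexity argument for Bethe equations is not available here, because the source term has the wrong sign. We use monotonicity instead, as Avila [Av] did for another quantization scheme, and combine it with the simplicity of the Perron–Frobenius eigenvalue.

Section 2 collects known tools. Section 3 solves the finite model, and Section 4 connects it to (1.1). Theorem 1.1 is proved in Section 5 and Theorem 1.2 in Section 6.

**Notation.** Positive constants $c,C$ may change from line to line. They depend only on $t$ unless we say otherwise. Vectors are compared coordinatewise. We put $\operatorname{saw}(x)=\frac\pi2+\pi\lfloor x/\pi\rfloor-x$. Functions such as $\arg\Gamma(1+2\mathrm iy)$ are extended to complex $y$ by analytic continuation.

## 2. Preliminaries

### 2.1. The stochastic heat equation

Let $p_r$ be the heat kernel. The solution $u$ is nonnegative and stationary in $x$. Its chaos expansion is $u(t,x)=1+\sum_{n\ge1}I_n(f_n)$, where $I_n$ is the multiple Wiener integral and
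$$f_n=\mathbf 1_{\{0<r_1<\dots<r_n<t\}}\prod_{i=1}^np_{r_{i+1}-r_i}(y_{i+1}-y_i),\qquad\|f_n\|_2^2=\frac{(t/4)^{n/2}}{\Gamma(1+n/2)},\tag{2.1}$$
with $(r_{n+1},y_{n+1})=(t,x)$. If $\beta_i$ are independent Brownian motions started at $x_i$, then by [BC],
$$\mathbb E\prod_{i=1}^nu(t,x_i)=\mathbb E\exp\sum_{i<j}\int_0^t\delta_0(\beta_i(r)-\beta_j(r))\,dr.\tag{2.2}$$
For (1.8) we also use Chen's high moment asymptotics ([Ch15], [Ch16, Section 3]):
$$\lim_{n\to\infty}n^{-3}\log\mathbb E\,u(t,0)^n=t/24.\tag{2.3}$$

### 2.2. Polymer functionals

Let $B_1,\dots,B_N$ be independent two-sided Brownian motions. A *path* is a choice of one bounded interval $[x_i',x_i]$, possibly degenerate, for each $i$. Its weight is
$$\exp\sum_i\big[B_i(x_i)-B_i(x_i')-\tfrac12(x_i-x_i')\big].$$
A *polymer functional* is the integral of this weight against a finite positive measure on paths. Its mean is the mass of the measure.

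**Lemma 2.1.** *If $X,X'$ are polymer functionals, then*
$$\mathbb Ee^{-X-X'}\ge\mathbb Ee^{-X}\,\mathbb Ee^{-X'}\ge e^{-\mathbb EX'}\,\mathbb Ee^{-X},$$
*and $v\mapsto\mathbb P(X\le e^v)$ is log-concave.*

*Proof.* Suppose that the measures have finite support. Then $X$ and $X'$ are nondecreasing functions of finitely many independent Gaussian increments, and $\log X$ is convex. The claims follow from Harris's inequality [Ha], Jensen's inequality, and Prékopa's theorem that marginals of log-concave functions are log-concave [Pr]. In general, approximate the measures by empirical measures of the same mass. The law of large numbers gives almost sure convergence, which preserves the claims. ∎

### 2.3. A tool from large deviation theory

We use the local form of the Gärtner–Ellis lower bound (cf. [DZ, Section 2.3]).

**Lemma 2.2.** *Suppose that $\ell(\beta)=\lim_{r\to\infty}r^{-1}\log\mathbb Ee^{r\beta Y_r}$ exists and is finite near $\beta_0$, and is differentiable at $\beta_0$. Then, for every $\delta>0$,*
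$$\liminf_{r\to\infty}r^{-1}\log\mathbb P(|Y_r-\ell'(\beta_0)|<\delta)\ge\ell(\beta_0)-\beta_0\ell'(\beta_0).$$

Indeed, Chernoff's bound shows that $Y_r\to\ell'(\beta_0)$ in probability under the law tilted by $e^{r\beta_0Y_r}$.

## 3. A solvable Markov chain

Fix integers $N,h\ge1$ and numbers $\epsilon,\theta>0$. Put
$$q=e^{-\epsilon},\qquad s=q^\theta,\qquad L=\pi/\epsilon.$$
A state $k=(k_1\le\dots\le k_h)$ lists the positions of $h$ particles on the sites $1,\dots,N+1$. Let $n_l$ be the number of particles at $l$, and let $H_l=n_1+\dots+n_l$. Let $k^{l\to l'}$ be the state obtained by moving one particle from $l$ to $l'$. Define $\mathcal A$ by
$$\begin{aligned}2\epsilon^2\mathcal Af(k)={}&s^{-1}\sum_{l=1}^N(1-q^{n_l})\big[f(k^{l\to l+1})-f(k)\big]\\&+s\sum_{1\le l<l'\le N+1}q^{H_{l'-1}-H_l}(1-q^{n_{l'}})f(k^{l'\to l})-Ns\,f(k).\end{aligned}\tag{3.1}$$
For fixed $l$, the coefficients in the second sum add up to $1-q^{h-H_l}$. Hence $\mathcal A=\mathcal A_0-\mathcal K$, where $\mathcal A_0$ generates an irreducible Markov chain and
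$$\mathcal K=\frac s{2\epsilon^2}\sum_{l=1}^Nq^{h-H_l}$$
is a killing rate. Let $\mathcal E$ be the principal eigenvalue of $\mathcal A$. It is real and simple, and it has the largest real part in the spectrum.

### 3.1. Bethe ansatz

For $\alpha\ge0$, let
$$\phi_\alpha(y)=\sum_{n\ge1}\frac{q^{\alpha n}}n\sin(n\epsilon y)=-\arg(1-q^\alpha e^{\mathrm i\epsilon y}).$$
For $\mathbf y\in[0,L]^h$, define
$$\Psi_{\mathbf y}(y)=(h+1)\epsilon y-N\phi_\theta(y)-\phi_1(2y)+\sum_{i=1}^h\big[\phi_1(y-y_i)+\phi_1(y+y_i)\big].$$
The finite Bethe equations are
$$\Psi_{\mathbf y}(y_j)=\pi j,\qquad1\le j\le h.\tag{3.2}$$
Since $\Psi_{\mathbf y}(0)=0$ and $\Psi_{\mathbf y}(L)=\pi(h+1)$, the coordinates of any solution are distinct and lie in $(0,L)$.

**Lemma 3.1.** *If $\mathbf y$ solves (3.2), then $\mathcal A$ has the eigenvalue*
$$e(\mathbf y)=-\frac1{2\epsilon^2}\Big[Ns+2(1-q)\sum_{j=1}^h\cos\epsilon y_j\Big].$$

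*Proof.* Put $z_j=-e^{\mathrm i\epsilon y_j}$. Let $w$ run over the $2^hh!$ vectors obtained from $z$ by permutations and inversions of coordinates. Set
$$\mathsf c(w)=\prod_i\frac1{1-w_i^{-2}}\prod_{i<j}\frac{(1-qw_i/w_j)(1-q/(w_iw_j))}{(1-w_i/w_j)(1-1/(w_iw_j))},\qquad f(k)=\sum_w\mathsf c(w)\prod_j(1+sw_j)^{k_j-1}.$$
Define $f_i^\pm$ by inserting the factor $w_i^{\pm1}$ in the sum. With $\mathbf e_i$ the $i$-th unit vector,
$$f(k+\mathbf e_i)-f(k)=sf_i^+(k),\qquad f_i^-(k+\mathbf e_i)-f_i^-(k)=sf(k).\tag{3.3}$$
We need three boundary relations.

(a) *If $k_i=k_{i+1}$, then $f_i^+=qf_{i+1}^+$ and $f_{i+1}^-=qf_i^-$.* Indeed, $\mathsf c(w)(w_i-qw_{i+1})$ is antisymmetric in $w_i,w_{i+1}$, and it remains so after division by $w_iw_{i+1}$.

(b) *If $k_1=1$, then $f_1^-=0$.* Indeed, $\mathsf c(w)/w_1$ changes sign under $w_1\mapsto1/w_1$.

(c) *If $k_h=N+1$, then $f_h^+=0$.* Up to factors invariant under $w_h\mapsto1/w_h$, the expression $\mathsf c(w)w_h(1+sw_h)^N$ equals $D(w_h)/(w_h-1/w_h)$, where
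$$D(w_h)=w_h^{h+1}(1+sw_h)^N\prod_{i<h}\Big(1-\frac{qw_i}{w_h}\Big)\Big(1-\frac q{w_iw_h}\Big).$$
This Laurent polynomial has real coefficients. At $w_h=z_j$ its argument is $\Psi_{\mathbf y}(y_j)$ modulo $\pi$. By (3.2) it is real there, so $D(z_j)=D(1/z_j)$ and the terms cancel in pairs.

Now group the particles by site. By (a), (c) and (3.3),
$$(1-q)\sum_if_i^+(k)=s^{-1}\sum_{l=1}^N(1-q^{n_l})\big[f(k^{l\to l+1})-f(k)\big].$$
Next, we claim that
$$f_i^-(k)=s\sum_{l=1}^{k_i-1}q^{\#\{j<i\,:\,k_j>l\}}f(k^{k_i\to l}).$$
For $i=1$ this follows from (3.3) and (b). For $i>1$, use (3.3) to lower $k_i$ to $k_{i-1}$, then apply (a) and the formula for $i-1$. Summing over $i$ and multiplying by $1-q$ gives the second sum in (3.1), with its factor $s$. Therefore
$$2\epsilon^2\mathcal Af+Nsf=(1-q)\sum_i(f_i^++f_i^-)=(1-q)\sum_j(z_j+z_j^{-1})\,f.$$

It remains to check that $f\ne0$. For a reduced root system with Weyl group $\mathcal W$ and invariant parameters $t_\alpha$, Macdonald's identity [Ma, Theorem 2.8] states that
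$$\sum_{g\in \mathcal W}\prod_{\alpha>0}\frac{1-t_\alpha e^{-g\alpha}}{1-e^{-g\alpha}}=\sum_{g\in \mathcal W}\ \prod_{\alpha>0,\ g\alpha<0}t_\alpha .$$
Take type $C_h$, with $t_\alpha=q$ on short roots and $t_\alpha=0$ on long roots. This gives $f(1,\dots,1)=\sum_w\mathsf c(w)\ge1$. ∎

### 3.2. The principal eigenvalue

**Proposition 3.2.** *The system (3.2) has a unique solution $\mathbf y^*$. Its coordinates are increasing, it depends continuously on $(\epsilon,\theta)$, and $e(\mathbf y^*)=\mathcal E$. For every $\mathbf y\in[0,L]^h$,*
$$\Psi_{\mathbf y}(y_j)\le\pi j\ \ \forall j\ \Longrightarrow\ \mathbf y\le\mathbf y^*,\qquad\Psi_{\mathbf y}(y_j)\ge\pi j\ \ \forall j\ \Longrightarrow\ \mathbf y\ge\mathbf y^*.\tag{3.4}$$

*Proof.* For $i\ne j$, the derivative of $\Psi_{\mathbf y}(y_j)$ in $y_i$ is $\phi_1'(y_j+y_i)-\phi_1'(y_j-y_i)$. This is nonpositive, because $\phi_1'(y)$ is an increasing function of $\cos\epsilon y$. Hence, for small $\delta>0$, the map
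$$(T\mathbf y)_j=y_j+\delta\big(\pi j-\Psi_{\mathbf y}(y_j)\big)$$
preserves the coordinatewise order and sends $[0,L]^h$ into itself. It also preserves the set $\{y_1\le\dots\le y_h\}$.

The iterates $T^n0$ increase to the least solution $\mathbf y(s)$ of (3.2), whose coordinates are therefore increasing. Any vector satisfying the second hypothesis in (3.4) dominates $\mathbf y(s)$. On $[0,L]$, the function $\phi_\theta$ is nondecreasing in $s$, so $\mathbf y(s)$ is nondecreasing in $s$. It is left-continuous, since a left limit is a solution lying below $\mathbf y(s)$.

Keep $\epsilon$ fixed, and let $S$ be the set of $s\in(0,1)$ with $e(\mathbf y(s))=\mathcal E$. The function $e$ is strictly increasing in each coordinate. By Lemma 3.1, the solution is therefore unique when $s\in S$. The set $S$ has three properties.

* It contains all small $s$. As $s\to0$, the matrix $2\epsilon^2s\mathcal A$ tends to a triangular matrix with a simple eigenvalue $0$ and all other eigenvalues at most $-(1-q)$. On the other hand, $2\epsilon^2s\,e(\mathbf y(s))\to0$.
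* It is open. If $s\in S$, uniqueness and compactness give $\mathbf y(s')\to\mathbf y(s)$ as $s'\to s$. Since $\mathcal E$ is simple, the eigenvalue $e(\mathbf y(s'))$ is principal for $s'$ near $s$.
* It is closed under increasing limits in $(0,1)$, by left-continuity.

Thus $S=(0,1)$. Continuity follows from uniqueness and compactness. Under either hypothesis in (3.4), the iterates $T^n\mathbf y$ are monotone and converge to $\mathbf y^*$, which proves (3.4). ∎

### 3.3. Integral form of the equations

Extend functions on $(0,L)$ to odd $2L$-periodic functions, and let $K_L$ be convolution with $1/(\pi(1+y^2))$. This operator multiplies $\sin n\epsilon y$ by $q^n$. Its kernel on $(0,L)$ is
$$K_L(y,z)=\frac{\epsilon\sinh\epsilon}\pi\,\frac{\sin\epsilon y\,\sin\epsilon z}{(\cosh\epsilon-\cos\epsilon(y-z))(\cosh\epsilon-\cos\epsilon(y+z))}>0.\tag{3.5}$$
Let $m_{\mathbf y}$ be the staircase (1.2) of $\mathbf y$, and set
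$$\Phi^*(y)=(h+1)\epsilon y-N\sum_{i\ge0}\phi_{\theta+i}(y)-\sum_{i\ge1}\phi_i(2y),\qquad\tilde y=\frac{\sin\epsilon y}\epsilon.\tag{3.6}$$
Almost everywhere on $(0,L)$,
$$m_{\mathbf y}(y)=(h+1)\epsilon y+\phi_0(2y)+\sum_i\big[\phi_0(y-y_i)+\phi_0(y+y_i)\big].$$
Comparing sine coefficients, we obtain
$$\Psi_{\mathbf y}=\Phi^*+K_L(m_{\mathbf y}-\Phi^*),\qquad e(\mathbf y)=\frac1\pi\int_0^L\tilde y\,(\Psi_{\mathbf y}-m_{\mathbf y})\,dy.\tag{3.7}$$

## 4. From the Markov chain to the heat equation

From now on, given $N$, $h$ and $\lambda$, we choose the other parameters by
$$\kappa=\sqrt{N/t},\qquad\theta=\kappa+\tfrac12,\qquad e^{-\epsilon h}=4\lambda\kappa^N\epsilon^{N+2}.\tag{4.1}$$
The last equation determines $\epsilon$ as a continuous function of $\lambda$. For fixed $N$, we have $\epsilon\to0$ as $h\to\infty$, locally uniformly in $\lambda$.

### 4.1. The semi-discrete polymer

We pass through the O'Connell–Yor polymer [OY],
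$$dZ_i=\kappa(Z_{i-1}-Z_i)\,dx+Z_i\,dB_i(x),\qquad1\le i\le N,\quad Z_0=1.\tag{4.2}$$
In the stationary solution, $Z_N(x)$ is the average weight of the random path $([x_{i-1},x_i])_{i\le N}$. Here $x_N=x$, and the $x_i-x_{i-1}$ are independent exponential variables of mean $1/\kappa$. Put
$$X_R^N=\int_0^RZ_N(x+N/\kappa)\,dx.$$

**Lemma 4.1.** *The limit $\Lambda_N(\lambda)=\lim_{R\to\infty}R^{-1}\log\mathbb Ee^{-\lambda X_R^N}$ exists, and (1.6) holds for $X_R^N$ and $\Lambda_N$. The limit is unchanged if (4.2) is started from any law on $[0,\infty)^N$. The function $\Lambda_N$ is convex and $1$-Lipschitz, and*
$$\Lambda_N(\lambda)\ge-\lambda(1+v/N)^{-N}-v^2/(2t),\qquad v\ge0.\tag{4.3}$$

*Proof.* By Lemma 2.1, $\log\mathbb Ee^{-\lambda X_R^N}$ is superadditive in $R$. This gives the limit and the upper bound in (1.6).

Let $X^\circ$ be the contribution to $X_R^N$ of the paths with $[x_{i-1},x_i]\subset[i/\kappa,i/\kappa+R]$ for all $i$. Its translates by multiples of $R$ are independent, so $R\Lambda_N\le\log\mathbb Ee^{-\lambda X^\circ}$. Doob's inequality for the centered walk $x_i-i/\kappa$ gives
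$$\mathbb E(X_R^N-X^\circ)\le4\sqrt N/\kappa+1/\kappa\le5\sqrt t .$$
Lemma 2.1, applied to $\lambda X^\circ$ and $\lambda(X_R^N-X^\circ)$, gives the lower bound in (1.6).

The solution started at $\zeta\in[0,\infty)^N$ is the sum of the solution started at $0$ and a solution $\tilde Z$ of (4.2) with $Z_0=0$. The integrals over $[0,R]$ of both are polymer functionals, and $\mathbb E\int_0^\infty\tilde Z_N\,dx=\sum_i\zeta_i/\kappa$. By Lemma 2.1, changing the initial law changes $\mathbb E\exp(-\lambda\int_0^RZ_N\,dx)$ by a factor bounded above and below uniformly in $R$.

Finally, start at $0$ and give each $B_i$ the drift $-v\kappa/N$ on $[0,R]$. The relative entropy is $v^2R/(2t)$, and the new mean of $Z_N$ is at most $(1+v/N)^{-N}$. Jensen's inequality gives (4.3). The function $\Lambda_N$ is convex and nonincreasing, and $\Lambda_N(\lambda)\ge-\lambda$, so it is $1$-Lipschitz. ∎

The next convergence is of the intermediate disorder type [AKQ, Ni]. We include the short proof for our initial data.

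**Lemma 4.2.** *As $N\to\infty$, $X_R^N$ converges in law to $X_R$. Consequently, the limit $\Lambda$ exists, $\Lambda_N\to\Lambda$ locally uniformly, and (1.6) holds.*

*Proof.* Realize $B_i(x)-B_i(x')$ as $\kappa$ times the white noise of the rectangle
$$\big((i-1)/\kappa^2,\ i/\kappa^2\big]\times\big(x'-i/\kappa,\ x-i/\kappa\big].$$
Let $g_l(x)=\kappa e^{-\kappa x}(\kappa x)^l/l!$ for $x>0$ and $l\ge0$, and let $g_l(x)=0$ otherwise. Expanding the path weights gives $Z_N(x+N/\kappa)=1+\sum_nI_n(f_n^N)$, where
$$f_n^N=\prod_{i=1}^ng_{l_i}(y_{i+1}-y_i+l_i/\kappa),\qquad l_i=\lceil\kappa^2r_{i+1}\rceil-\lceil\kappa^2r_i\rceil .$$
Different permutations of the variables give disjoint supports, so $\mathbb EI_n(f_n^N)^2=\|f_n^N\|_2^2$. Stirling's formula gives $f_n^N\to f_n$ almost everywhere.

Since $\|g_l\|_2^2=\frac\kappa2\binom{2l}l4^{-l}$, the quantity $(2\kappa)^n\|f_n^N\|_2^2$ is the sum of the first $N$ Taylor coefficients of $(1-\xi)^{-n/2}$. Hence
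$$\|f_n^N\|_2^2=(2\kappa)^{-n}\binom{N-1+n/2}{N-1}\longrightarrow\|f_n\|_2^2,$$
and so $f_n^N\to f_n$ in $L^2$. Evaluating the series at $\xi=1-\kappa^{-2}$ also gives $\|f_n^N\|_2^2\le C2^{-n}$ for $\kappa\ge2$. Thus $Z_N(x+N/\kappa)\to u(t,x)$ in $L^2(\Omega)$, uniformly in $x$ by stationarity.

Now let $N\to\infty$ in the two-sided bound of Lemma 4.1, first with $R$ fixed. Since $R$ is arbitrary, the remaining claims follow. ∎

### 4.2. Convergence of the principal eigenvalue

**Proposition 4.3.** *Fix $N$. As $h\to\infty$, we have $\mathcal E\to\Lambda_N(\lambda)$, locally uniformly in $\lambda\in(0,\kappa/4)$.*

*Proof.* We allow $\lambda$ to vary with $h$ and converge to a point of $(0,\kappa/4)$. Error terms may depend on $N$. Put $\zeta_i=2(\kappa\epsilon)^iq^{-H_i}$ for $1\le i\le N$, and put $\zeta_0=1$. By (4.1),
$$\mathcal K=s\lambda\sum_{l=1}^N(\kappa\epsilon)^{N-l}\zeta_l=\lambda\zeta_N+O(\epsilon)|\zeta|.$$
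Under $\mathcal A_0$, the variable $H_i$ decreases by one at rate $(1-q^{n_i})/(2\epsilon^2s)$. For $i\le j$, the variables $H_i$ and $H_j$ increase together at rate
$$\frac s{2\epsilon^2}\sum_{l=1}^i\big(q^{H_j-H_l}-q^{h-H_l}\big).$$
We have $q^{H_j-H_l}\zeta_j=(\kappa\epsilon)^{j-l}\zeta_l$ for $l\ge1$, and $q^{n_1}\zeta_1=2\kappa\epsilon$. Substitution gives, on the whole state space,
$$\mathcal A_0\zeta_i=\kappa(\zeta_{i-1}-\zeta_i)+O(\epsilon)(1+|\zeta|)-(q^{-1}-1)\mathcal K_i\zeta_i,\qquad0\le\mathcal K_i\le\mathcal K.\tag{4.4}$$
Uniformly for bounded $\zeta$, it also gives
$$\mathcal A_0(\zeta_i\zeta_j)-\zeta_i\mathcal A_0\zeta_j-\zeta_j\mathcal A_0\zeta_i=\delta_{ij}\zeta_i^2+O(\epsilon).$$
The jumps are $O(\epsilon|\zeta|)$, and the linear equation (4.2) is well posed. By the diffusion approximation theorem [EK, Theorem 7.4.1], $\zeta$ converges in law to the solution of (4.2) whenever the initial laws converge.

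Let $\mathcal V=\sum_{i=1}^N4^{-i}\zeta_i$. By (4.4), $\mathcal A_0\mathcal V\le\kappa-\kappa\mathcal V/2$ for small $\epsilon$. The stationary law $\varpi_0$ of $\mathcal A_0$ therefore satisfies $\varpi_0(\mathcal V)\le2$. Using (4.4) again gives $\varpi_0(\zeta_N)\le1+O(\epsilon)$. Jensen's inequality now yields
$$0\ge\mathcal E\ge-\varpi_0(\mathcal K)\ge-\lambda-O(\epsilon).$$

Let $\varpi$ be the left principal eigenvector of $\mathcal A$, normalized as a probability. Then
$$\mathcal E\,\varpi(\mathcal V)=\varpi(\mathcal A\mathcal V)\le\kappa-\kappa\varpi(\mathcal V)/2,$$
so the laws of $\zeta$ under $\varpi$ are tight. Along a subsequence they converge to a law $\varpi_*$, and $\mathcal E\to\mathcal E_*$. Passing to the limit in $e^{\mathcal ER}=\mathbb E_\varpi\exp(-\int_0^R\mathcal K)$ gives
$$e^{\mathcal E_*R}=\mathbb E_{\varpi_*}\exp\Big(-\lambda\int_0^RZ_N\,dx\Big),\qquad R>0.$$
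By Lemma 4.1, $\mathcal E_*=\Lambda_N(\lambda)$. ∎

### 4.3. Choice of the approximating systems

Let $\Gamma_q(x)=(1-q)^{1-x}\prod_{i\ge0}(1-q^{i+1})/(1-q^{x+i})$. Then (3.6) reads
$$\Phi^*(y)=\big[\epsilon(h+1)+(N+2)\log(1-q)\big]y+N\arg\Gamma_q(\theta+\mathrm iy)+\arg\Gamma_q(1+2\mathrm iy).$$
As $q\uparrow1$, we have $\Gamma_q\to\Gamma$ [GR, Section 1.10]. The convergence is locally uniform on $\operatorname{Re}x>0$, since $|\Gamma_q(x)|\le\Gamma_q(\operatorname{Re}x)$. By (4.1), the bracket tends to $-\log4\lambda-N\log\kappa$ as $h\to\infty$.

The expansion $\log\Gamma(x+\frac12)=x\log x-x+\frac12\log2\pi-\frac1{24x}+O(|x|^{-3})$ gives, locally uniformly in complex $y$,
$$N\big[\arg\Gamma(\kappa+\tfrac12+\mathrm iy)-y\log\kappa\big]\longrightarrow\frac t6y^3+\frac t{24}y\qquad(N\to\infty).$$

We now choose $h=h_N$ growing sufficiently fast. For the system with parameter $\lambda$, denote the Bethe roots by $y_j^{N,\lambda}$, and write $m_{N,\lambda}$, $\Psi_{N,\lambda}$, $\Phi_{N,\lambda}$, $\mathcal E_{N,\lambda}$ for the staircase, the counting function, $\Phi^*$ and $\mathcal E$. By the above, we can arrange that
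$$L/\theta\to\infty,\qquad\mathcal E_{N,\lambda}\to\Lambda(\lambda),\qquad\Phi_{N,\lambda}(w)\to\Phi_\lambda(w),\tag{4.5}$$
locally uniformly in $\lambda>0$ and in $|\operatorname{Im}w|<1/3$. For each $N$, the roots are continuous in $\lambda$ by Proposition 3.2.

## 5. The limit of the Bethe equations

This section proves Theorem 1.1. We use $\mu$ and $\nu$ for varying values of $\lambda$.

### 5.1. Oscillatory estimates

Let $\omega_Y(y)=y^2$ for $y\le Y$, and $\omega_Y(y)=Y^2(1+\log(y/Y))$ for $y\ge Y$.

**Lemma 5.1.** *There are $c_0,C_0>0$, depending only on $t$, with the following property. For each $Y\ge1$, for $\mu$ in any given compact subset of $(0,\infty)$, and for all large $N$,*
$$\operatorname{Re}\Phi_{N,\mu}'(y+\mathrm i\tau)\ge c_0\,\omega_Y(y)-\log\mu-C_0,\qquad0\le y\le L,\quad|\tau|\le\tfrac14.$$
*Consequently, $\operatorname{Re}\Phi_\mu'(y+\mathrm i\tau)\ge c_0y^2-\log\mu-C_0$.*

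*Proof.* We have $2\operatorname{Re}\phi_\alpha'(y+\mathrm i\tau)=\phi_{\alpha-\tau}'(y)+\phi_{\alpha+\tau}'(y)$ and
$$\phi_\alpha'(0)-\phi_\alpha'(y)=\frac\epsilon2\coth\frac{\epsilon\alpha}2\cdot\frac{\sin^2(\epsilon y/2)}{\sinh^2(\epsilon\alpha/2)+\sin^2(\epsilon y/2)}\ge0.$$
For $\alpha\le3L$ and $y\le L$, this is at least $cy^2/(\alpha(\alpha^2+y^2))$. Summing in (3.6) and using $L\ge\theta$ gives
$$\operatorname{Re}\Phi_{N,\mu}'(y+\mathrm i\tau)-\Phi_{N,\mu}'(\mathrm i\tau)\ge cN\int_\theta^{2L}\frac{y^2\,d\alpha}{\alpha(\alpha^2+y^2)}\ge c\,\theta^2\log\Big(1+\frac{y^2}{\theta^2}\Big).$$
The last expression is increasing in $\theta$, so it is at least $c_0\omega_Y(y)$ once $\theta\ge Y$. Finally, $\Phi_{N,\mu}'(\mathrm i\tau)\to\Phi_1'(\mathrm i\tau)-\log\mu$ by (4.5). ∎

**Lemma 5.2.** *Let $Y_0\le Y<L\le\infty$, where $Y_0$ is a large constant. Let $\Xi$ and $g$ be holomorphic near $\{Y\le\operatorname{Re}w\le L,\ 0\le\operatorname{Im}w\le\frac14\}$ and real on the real axis. Suppose that on this set*
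$$\operatorname{Re}\Xi'(y+\mathrm i\tau)\ge\tfrac12c_0\,\omega_Y(y),\qquad|g(y+\mathrm i\tau)|\le G\,(y/Y)^4 .$$
*If $L<\infty$, assume that $\operatorname{Re}\Xi\in\pi\mathbb Z$ and $\operatorname{Re}g=0$ on $\operatorname{Re}w=L$. If $L=\infty$, assume that $g(w)=O(|w|)$ and $\operatorname{Re}\Xi'\ge c_0y^2/2$. Then*
$$\Big|\int_Y^Lg(y)\operatorname{saw}(\Xi(y))\,dy\Big|\le\frac{CG}{Y^2}.$$

*Proof.* For $x\notin\pi\mathbb Z$, we have $\operatorname{saw}(x)=\operatorname{Im}\sum_{n\ge1}n^{-1}e^{2\mathrm inx}$, with uniformly bounded partial sums. In $\int_Y^Lg\,e^{2\mathrm in\Xi}$, replace $[Y,L]$ by the other three sides of the rectangle of height $1/4$. There
$$|e^{2\mathrm in\Xi(y+\mathrm i\tau)}|\le e^{-nc_0\tau\omega_Y(y)},$$
so the left and top sides each contribute at most $CG/(nY^2)$. If $L<\infty$, the right side contributes a real number and can be discarded. If $L=\infty$, stop at $Y'$. The right side is then $O(1/(nY'))$, and we let $Y'\to\infty$. Summation over $n$ completes the proof. ∎

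The conditions on $\operatorname{Re}w=L$ hold whenever $g$ and $\Xi(w)-(h+1)\epsilon w$ are odd and $2L$-periodic. This will be so in every application with $L<\infty$.

### 5.2. A priori bounds

For $A\ge1$, put
$$M=A^{3/2},\qquad b_A^L(w)=\epsilon\sum_{n\ge1}q^{An}\sin n\epsilon w=\frac\epsilon2\,\frac{\sin\epsilon w}{\cosh\epsilon A-\cos\epsilon w},\qquad U=A^2b_A^L .$$
As $N\to\infty$, $b_A^L$ converges locally uniformly to $b_A(w):=w/(A^2+w^2)$.

**Proposition 5.3.** *For every large $A$ there are $C_A$ and $N_A$ such that, if $N\ge N_A$ and $|\log\mu|\le M+A^{1/4}$, then on $(0,L)$*
$$|m_{N,\mu}-\Phi_{N,\mu}|\le C_A,\qquad|\Psi_{N,\mu}-\Phi_{N,\mu}|\le MU .$$

*Proof.* The constants $c,C$ below do not depend on $A$. We build barriers from
$$\Xi^\pm=\Phi_{N,\mu}\pm MU .$$

*Step 1: the barrier roots.* The series for $U$ gives $|U'|\le C$ on $|\operatorname{Im}w|\le1/4$. Since $M=o(A^2)$, Lemma 5.1 shows that $\Xi^\pm$ satisfy the hypothesis of Lemma 5.2 with $Y=A$. It also gives $(\Xi^\pm)'\ge c_0y^2-CM$ on $[0,A]$, whence
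$$\Xi^\pm(A)-\Xi^\pm(y)\ge(A-y)(c_0A^2/3-CM)\ge0,\qquad0\le y\le A.$$
On $[0,A]$ we also have $U'\ge1-3y^2/A^2-o(1)$ as $N\to\infty$. Together with $\log\mu\le M+A^{1/4}$, this gives $(\Xi^+)'\ge-2A^{1/4}$ there.

For $1\le j\le h$, let $y_j^\pm$ be the first point where $\Xi^\pm=\pi j$. Let $m^\pm$ be the corresponding staircases, and put $\rho^\pm=m^\pm-\Xi^\pm$. The preceding bounds show that
$$\rho^\pm=\operatorname{saw}(\Xi^\pm)\ \text{ on }[A,L),\qquad\rho^-\ge-\frac\pi2,\quad\rho^+\le\frac\pi2+2A^{1/4}y\ \text{ on }(0,A].\tag{5.1}$$
By (3.7),
$$\Psi_{\mathbf y^\pm}=\Xi^\pm\mp M(U-K_LU)+K_L\rho^\pm.\tag{5.2}$$

*Step 2: comparison of the last two terms.* Put $\gamma(y)=\tilde y/(A^2+y^2)^2$. Since $K_Lb_A^L=b_{A+1}^L$, the closed formula for $b_A^L$ gives
$$M(U-K_LU)\ge cA^{9/2}\gamma.\tag{5.3}$$
For $y,z\in[0,L]$ and $|\tau|\le1/4$, formula (3.5) gives
$$|K_L(y,z+\mathrm i\tau)|\le\frac{C\tilde y\,(1+\tilde z)}{(1+(y-z)^2)(1+d^2)},\qquad d=\min(y+z,\,2L-y-z).$$
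Here $\tilde z\le d$ always, and $d\ge y/2$ when $y\ge2z$. Separating the cases $y\le2A$ and $y>2A$, we obtain
$$\int_0^AK_L(y,z)(1+z)\,dz\le CA^4\gamma(y).$$
Separating the cases $y\le2z$ and $y>2z$, we obtain
$$|K_L(y,z+\mathrm i\tau)|\le Cz^4\gamma(y),\qquad A\le z\le L.$$
By Lemma 5.2, the interval $[A,L]$ contributes at most $CA^2\gamma$ to $|K_L\rho^\pm|$. With (5.1), this yields
$$K_L\rho^+\le CA^{17/4}\gamma,\qquad K_L\rho^-\ge-CA^4\gamma.$$
For large $A$, both bounds are dominated by (5.3).

*Step 3: conclusion.* By (5.2), $\Psi_{\mathbf y^+}\le\Xi^+$ and $\Psi_{\mathbf y^-}\ge\Xi^-$. Evaluate these at the barrier roots and apply (3.4). This gives $m^-\le m_{N,\mu}\le m^+$. The first claim follows from (5.1) and $0\le U\le CA$. Positivity of $K_L$ then gives
$$\Xi^-\le\Psi_{\mathbf y^-}\le\Psi_{N,\mu}\le\Psi_{\mathbf y^+}\le\Xi^+,$$
which is the second claim. ∎

### 5.3. Existence and the formula for $\Lambda$

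A *limit solution at $\mu$* is a coordinatewise limit of the roots $(y_j^{N,\mu_N})_j$ along a sequence with $N\to\infty$ and $\mu_N\to\mu>0$.

**Proposition 5.4.** *Every such sequence of parameters has a subsequence along which the roots converge. Every limit solution at $\mu$ is an admissible solution of (1.4) and satisfies (1.5), both with $\lambda=\mu$. If $A$ is large and $|\log\mu|<M+A^{1/4}$, it also satisfies*
$$|m-\Phi_\mu|\le C_A,\qquad|\Psi(y)-\Phi_\mu(y)|\le\frac{MA^2y}{A^2+y^2}.\tag{5.4}$$

*Proof.* We omit the index $\mu_N$, and constants may now depend on $\mu$. By Proposition 5.3 and (4.5), each root stays bounded. Along a subsequence the roots converge to a sequence $y_j\to\infty$, and $m_N-\Phi_N\to m-\Phi_\mu$ boundedly and almost everywhere.

The function $\Psi_N-\Phi_N$ is the convolution of a uniformly bounded function with $1/(\pi(1+y^2))$. It is therefore holomorphic on $|\operatorname{Im}w|\le1/4$, where it is uniformly bounded together with its derivative. By dominated convergence, $\Psi_N\to\Psi$ locally uniformly. This gives (1.4), which forces $0<y_1<y_2<\cdots$. It also gives (5.4).

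Let $Y$ be large, and then let $N$ be large. By Lemma 5.1, $\Psi_N$ is increasing on $[Y/2,L]$ and gains at least $cY^3$ on $[Y/2,Y]$. Since $m_N-\Psi_N$ is bounded, there is a root in $[Y/2,Y]$. The Bethe equations then imply
$$m_N-\Psi_N=\operatorname{saw}(\Psi_N)\quad\text{on }[Y,L).\tag{5.5}$$
Apply Lemma 5.2 with $\Xi=\Psi_N$, $g(w)=\epsilon^{-1}\sin\epsilon w$ and $G=CY$. By (3.7),
$$\Big|\mathcal E_N-\frac1\pi\int_0^Y\tilde y\,(\Psi_N-m_N)\,dy\Big|\le\frac CY .$$
Let $N\to\infty$ using (4.5), and then let $Y\to\infty$. This proves (1.5). ∎

### 5.4. Uniqueness

**Lemma 5.5.** *If two limit solutions at $\lambda$ have staircases $\underline m\le\overline m$, then $\underline m=\overline m$.*

*Proof.* Put $V=\overline\Psi-\underline\Psi=K(\overline m-\underline m)\ge0$ and $\rho=\overline m-\underline m-V$. By (5.4), $V=O(1/y)$. Both solutions satisfy (1.5), so $\int_0^\infty y\rho\,dy=0$.

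Let $a\ge2$. The kernel $K$ is symmetric and $Kb_{a-1}=b_a$. By Tonelli's theorem, $\int b_{a-1}V=\int b_a(\overline m-\underline m)$, and these integrals are finite. Hence
$$\int_0^\infty(b_{a-1}-b_a)V\,dy=\int_0^\infty b_a\rho\,dy=-\frac1{a^2}\int_0^\infty\frac{y^3}{a^2+y^2}\,\rho\,dy .$$
As in (5.5), each solution satisfies $m-\Psi=\operatorname{saw}(\Psi)$ beyond a fixed point $Y$. Lemma 5.2, with $L=\infty$ and $g(w)=w^3/(a^2+w^2)$, shows that the last integral is $O(a^{-2})$. So the left side is $O(a^{-4})$.

Since $0\le a^3(b_{a-1}-b_a)\to2y$ as $a\to\infty$, Fatou's lemma gives $\int_0^\infty yV\,dy=0$. Thus $V=0$. As $K>0$, it follows that $\underline m=\overline m$. ∎

*Proof of Theorem 1.1.* By Lemma 4.2 and Proposition 5.4, only uniqueness remains. Let $(y_j)$ be any admissible solution at $\lambda$, with staircase $m$ and counting function $\Psi$. There is $C_1$ such that
$$|m(y)-\pi/2-\Phi_1(y)|\le C_1y,\qquad y>0.$$

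Fix $\mu<\lambda$. We claim that some limit solution at $\mu$ satisfies $y_j^\mu\le y_j$ for all $j$. Take $A$ so large that $A^{1/4}>2C_1$ and $|\log\mu|<M$. Define $\mu_0$ by $\log\mu_0=-M-\frac12A^{1/4}$. By (5.4), every limit solution at $\mu_0$ satisfies
$$\pi j=\Psi^{\mu_0}(y_j^{\mu_0})\ge\Phi_1(y_j^{\mu_0})+\tfrac12A^{1/4}y_j^{\mu_0}>m(y_j^{\mu_0})-\pi/2 .$$
Hence $y_j^{\mu_0}<y_j$ for all $j$.

For every limit solution at any $\nu\in[\mu_0,\mu]$, (5.4) also gives
$$m^\nu(y)-m(y)\ge y\log(\lambda/\mu)-C',\tag{5.6}$$
with $C'$ independent of $\nu$ and of the limit solution. So there is $J$ such that all these solutions satisfy $y_j^\nu<y_j$ for $j>J$. Consider the continuous function
$$\delta_N(\nu)=\min_{j\le J}\big(y_j-y_j^{N,\nu}\big),\qquad\nu\in[\mu_0,\mu].$$
By the compactness in Proposition 5.4, $\delta_N(\mu_0)>0$ for large $N$.

Suppose that $\delta_N$ has a zero for infinitely many $N$. Passing to a subsequence gives a limit solution at some $\nu\in[\mu_0,\mu]$ with $m^\nu\ge m$ and $y_j^\nu=y_j$ for some $j$. The operator $K$ fixes the function $y\mapsto y$, so $\Psi^\nu-\Psi=K(m^\nu-m)$. By (5.6), this is strictly positive at $y_j$. But both counting functions equal $\pi j$ there, a contradiction. Therefore $\delta_N(\mu)>0$ for all large $N$, which proves the claim.

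For $\mu>\lambda$, use $\log\mu_0=M+\frac12A^{1/4}$ and reverse the inequalities. This gives a limit solution at $\mu$ with $y_j^\mu\ge y_j$ for all $j$.

Now let $\mu\uparrow\lambda$ and $\mu\downarrow\lambda$. A diagonal choice of $N$ and Proposition 5.4 produce limit solutions at $\lambda$ with $\underline m\le m\le\overline m$. By Lemma 5.5 they coincide, so $m$ is a limit solution. This construction applies to each admissible solution $m$, and it remains to compare two of them.

The argument for the claim shows that *every* limit solution at $\mu<\lambda$ obtained with $\mu_N\equiv\mu$ has its staircase above $m$, since $\delta_N(\mu)>0$ for all large $N$. Likewise, every such solution at $\mu>\lambda$ has its staircase below $m$. These solutions are defined without reference to $m$, so $\underline m$ and $\overline m$ can be chosen once for all admissible solutions. Hence the admissible solution is unique. ∎

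## 6. The large deviation principle

We now prove Theorem 1.2.

### 6.1. Lower deviations

By Lemmas 2.1 and 4.2, $F_R(v)=\mathbb P(X_R\le e^v)$ is log-concave. Since
$$\mathbb E\exp(-e^\ell X_R)=\int_{\mathbb R}F_R(v-\ell)\,e^{v-e^v}\,dv,$$
Prékopa's theorem shows that $\ell\mapsto\Lambda(e^\ell)$ is concave. The function $\Lambda$ is also convex. Its one-sided derivatives therefore agree, and $\Lambda\in C^1(0,\infty)$.

Dividing (1.6) by $\lambda$ and letting $\lambda\downarrow0$ gives $\Lambda'(0+)\le-1+5\sqrt t/R$ for every $R$. Since $\Lambda(\lambda)\ge-\lambda$, we get $\Lambda'(0+)=-1$. Hence $I=0$ on $[1,\infty)$ and $I>0$ on $(-\infty,1)$.

The concave function $\Lambda(e^\ell)$ is nonincreasing and nonconstant, so it tends to $-\infty$. Thus $I=\infty$ on $(-\infty,0]$. Finally, (4.3) gives
$$\Lambda(\lambda)\ge-\lambda e^{-v}-v^2/(2t),\qquad v\ge0.$$
It follows that $I(a)\le(\log a)^2/(2t)$ on $(0,1)$, and that $\Lambda'(\lambda)\to0$ as $\lambda\to\infty$.

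For each $a\in(0,1)$, there is therefore $\lambda>0$ with $\Lambda'(\lambda)=-a$. Lemma 2.2 gives the LDP lower bound for neighborhoods of $a$. Chernoff's inequality and (1.6) give $\mathbb P(X_R\le aR)\le e^{-RI(a)}$. This proves the LDP upper bound for closed subsets of $(-\infty,1)$, and the bound is trivial for other closed sets. Since $I$ is continuous on $(0,\infty)$, we also obtain (1.7).

### 6.2. Upper deviations

Fix $a>1$.

*Upper bound.* Let $\varphi_r=p_{t-r}*\mathbf 1_{[0,R]}\in[0,1]$. The process $\mathcal M_r=\int\varphi_r(y)u(r,y)\,dy$ is a continuous martingale from $R$ to $X_R$, with
$$d\langle\mathcal M\rangle_r=\int\varphi_r(y)^2u(r,y)^2\,dy\,dr.$$
Fix $\eta\in(0,1)$, and put
$$D=R^{1-\eta},\qquad Q=\int_0^t\!\!\int\varphi_r(y)\,u(r,y)^2\,\mathbf 1_{\{u(r,y)>D\}}\,dy\,dr .$$
Until $\mathcal M$ reaches $aR$, its quadratic variation is at most $taRD+Q$. The exponential martingale inequality gives
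$$\mathbb P(X_R\ge aR)\le\exp\Big(-\frac{(a-1)^2R^2}{2(taRD+1)}\Big)+\mathbb EQ .$$
By (2.2), the moments of $u$ increase in time, so $\mathbb EQ\le tRD^{2-n}\,\mathbb Eu(t,0)^n$ for $n\geq2$. Choose $n=\lfloor\sqrt{8\log D/t}\rfloor$ and use (2.3). Then
$$\log\mathbb EQ\le-\Big(\frac43\sqrt{\frac2t}+o(1)\Big)(\log D)^{3/2}.$$
Letting $\eta\downarrow0$ gives the upper bound in (1.8).

*Lower bound.* As in [BC], we apply Tanaka's formula to (2.2). With $\Sigma=\frac12\sum_{i<j}|\beta_i-\beta_j|$, the exponent in (2.2) equals $\Sigma_t-\Sigma_0-\mathcal N_t$. Here $\mathcal N$ is a continuous martingale with $\langle\mathcal N\rangle_t=tn(n^2-1)/12$. For starting points in $[0,1]$, we have $\Sigma_0\le n^2/4$. Therefore
$$\exp\Big(\frac{tn(n^2-1)}{24}-\frac{n^2}4\Big)\le\mathbb EX_1^n\le\mathbb Eu(t,0)^n .$$
By (2.3) and the monotonicity of $L^p$ norms, $p^{-3}\log\mathbb EX_1^p\to t/24$ along real $p\to\infty$.

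Apply Lemma 2.2 with $r=p^3$, $Y_r=p^{-2}\log X_1$, $\ell(\beta)=t\beta^3/24$ and $\beta_0=1$. For each $\delta>0$,
$$\mathbb P\big(\log X_1>(t/8-\delta)p^2\big)\ge\exp\big(-(t/12+o(1))p^3\big).$$
Choose $p$ so that $(t/8-\delta)p^2=\log(aR)$, use $X_R\ge X_1$, and let $\delta\downarrow0$. This completes the proof of (1.8).

### 6.3. The lower bound of the LDP above the mean

Let $1<a_1<a_2$. Put $v_1=\log(a_1R)$, $v_2=\log(a_2R)$ and $v_3=\log R+\sqrt R$. By (1.8), the number $P_R=1-F_R(v_1)$ tends to zero and equals $e^{-o(\sqrt R)}$. Markov's inequality gives $1-F_R(v_3)\le e^{-\sqrt R}\le P_R/2$ for large $R$. By the concavity of $\log F_R$,
$$\log\frac{F_R(v_2)}{F_R(v_1)}\ge\frac{v_2-v_1}{v_3-v_1}\log\frac{F_R(v_3)}{F_R(v_1)}\ge\frac{\log(a_2/a_1)}{2\sqrt R}\,P_R .$$
Hence $\mathbb P(a_1<X_R/R\le a_2)\ge e^{-o(R)}$. Every open set meeting $[1,\infty)$ contains such an interval. Together with Section 6.1, this proves the LDP and completes the proof of Theorem 1.2. ∎

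## References

[ACQ] G. Amir, I. Corwin, J. Quastel, *Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions*, Comm. Pure Appl. Math. 64 (2011).

[AKQ] T. Alberts, K. Khanin, J. Quastel, *The intermediate disorder regime for directed polymers in dimension 1+1*, Ann. Probab. 42 (2014).

[Av] A. Avila, *Convergence of an exact quantization scheme*, Comm. Math. Phys. 249 (2004).

[BC] L. Bertini, N. Cancrini, *The stochastic heat equation: Feynman–Kac formula and intermittence*, J. Stat. Phys. 78 (1995).

[Ch15] X. Chen, *Precise intermittency for the parabolic Anderson equation with an (1+1)-dimensional time-space white noise*, Ann. Inst. Henri Poincaré Probab. Stat. 51 (2015).

[Ch16] X. Chen, *Spatial asymptotics for the parabolic Anderson models with generalized time-space Gaussian noise*, Ann. Probab. 44 (2016).

[CJ] L. Chen, J. J. Jiménez, *Spatial covariance of KPZ from flat initial profile*, arXiv:2603.14174.

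[CKNP] L. Chen, D. Khoshnevisan, D. Nualart, F. Pu, *Spatial ergodicity for SPDEs via Poincaré-type inequalities*, Electron. J. Probab. 26 (2021).

[CP] I. Corwin, L. Petrov, *The q-PushASEP: a new integrable model for traffic in 1+1 dimension*, J. Stat. Phys. 160 (2015).

[DdV] C. Destri, H. J. de Vega, *Unified approach to thermodynamic Bethe ansatz and finite size corrections for lattice models and field theories*, Nuclear Phys. B 438 (1995).

[DZ] A. Dembo, O. Zeitouni, *Large deviations techniques and applications*, 2nd ed., Springer, 1998.

[Eb] M. Ebina, *Large deviations for a spatial average of stochastic heat and wave equations*, arXiv:2409.15624.

[EK] S. N. Ethier, T. G. Kurtz, *Markov processes: characterization and convergence*, Wiley, 1986.

[FL] P. L. Ferrari, M. Liu, *Exact decay of the persistence probability in the Airy$_1$ process*, arXiv:2402.10661.

[GR] G. Gasper, M. Rahman, *Basic hypergeometric series*, 2nd ed., Cambridge University Press, 2004.

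[Ha] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960).

[HNV] J. Huang, D. Nualart, L. Viitasaari, *A central limit theorem for the stochastic heat equation*, Stochastic Process. Appl. 130 (2020).

[LDC] P. Le Doussal, P. Calabrese, *The KPZ equation with flat initial condition and the directed polymer with one free end*, arXiv:1204.2607.

[LZ] J. Li, Y. Zhang, *The law of the iterated logarithm for spatial averages of the stochastic heat equation*, Acta Math. Sci. Ser. B 43 (2023).

[Ma] I. G. Macdonald, *The Poincaré series of a Coxeter group*, Math. Ann. 199 (1972).

[Ni] M. Nica, *Intermediate disorder limits for multi-layer semi-discrete directed polymers*, Electron. J. Probab. 26 (2021).

[OY] N. O'Connell, M. Yor, *Brownian analogues of Burke's theorem*, Stochastic Process. Appl. 96 (2001).

[Po] B. Pozsgay, *The dynamical free energy and the Loschmidt echo for a class of quantum quenches in the Heisenberg spin chain*, J. Stat. Mech. (2013).

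[Pr] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973).

[SSM] T. Schorlepp, P. Sasorov, B. Meerson, *Short-time large deviations of the spatially averaged height of a KPZ interface on a ring*, arXiv:2307.03976.

[vDEZ] J. F. van Diejen, E. Emsiz, I. N. Zurrián, *Completeness of the Bethe ansatz for an open q-boson system with integrable boundary interactions*, arXiv:1611.05922.
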